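\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\dual}{^{\vee}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ev}{\mathrm{E}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Normal $K3$ surfaces of total Milnor number $20$]
{Normal $K3$ surfaces of total Milnor number $20$\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

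\begin{abstract}
Let $R$ be a Dynkin type of rank $20$ and discriminant $d$.
We give a short proof of the theorem of Shimada and Zhang on the primes $p\nmid 2d$
for which $R$ occurs on a normal $K3$ surface in characteristic $p$.
We also show that, if there is one such prime,
then they are exactly the odd primes modulo which $d$ is a non-residue.
This explains their density $1/2$, which had been found by computer.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a \emph{Dynkin type}, that is, a finite sum of diagrams $A_l$, $D_m$ and $E_n$.
We write $L(R)$ for its negative-definite root lattice, and $\disc(R)$ for the discriminant of $L(R)$.
A \emph{root} is a vector of square $-2$.
Let $\OL(R)$ be the set of even overlattices of finite index of $L(R)$
that have no roots outside $L(R)$.

All surfaces are projective over algebraically closed fields.
A normal surface $Y$ is called a \emph{normal $K3$ surface} if its minimal resolution $X$ is a $K3$ surface.
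The exceptional curves of $X\to Y$ are then $(-2)$-curves,
and their dual graph is a Dynkin type, which we call the \emph{type} of $Y$.
Its rank is the total Milnor number of $Y$.

Throughout the paper, $R$ has rank $20$ and $d:=\disc(R)$.

\begin{definition}[\cite{SZ}]
An \emph{$R$-supersingular $K3$ prime} is a prime $p\nmid 2d$
such that some normal $K3$ surface in characteristic $p$ has type $R$.
\end{definition}

Shimada and Zhang~\cite{SZ} proved the following three theorems.
Let $b_R$ be the product of the odd primes dividing $d$, multiplied by $8$ when $d$ is even.

\begin{theorem}\label{thm:periodic}
There is a subset $\Sigma_R\subset(\Z/b_R\Z)^\times$ such that
the $R$-supersingular $K3$ primes are exactly the odd primes $p$ with $p\bmod b_R\in\Sigma_R$.
\end{theorem}

The second theorem keeps track of two lattices.
Let $Y$ be of type $R$ in characteristic $p\nmid 2d$.
The exceptional curves span a copy $L_Y$ of $L(R)$ in the N\'eron-Severi lattice $\NS(X)$.
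Let $M_Y$ be its primitive closure, and $T_Y$ its orthogonal complement.
As was discovered in~\cite{SZ}, and as we reprove below, the form on $T_Y$ is divisible by $p$.
Dividing it by $p$, we get an even indefinite lattice $T'_Y$ of rank $2$.

\begin{theorem}\label{thm:refined}
Fix $M\in\OL(R)$ and an even indefinite lattice $T'$ of rank $2$.
There are sets $S_l\subset\{1,-1\}$, indexed by the odd primes $l\mid d$,
and a set $S_2\subset\{1,3,5,7\}$, such that the following are equivalent for every prime $p\nmid 2d$.
\begin{itemize}
\item[(i)] Some normal $K3$ surface $Y$ of type $R$ in characteristic $p$
has $M_Y\cong M$ and $T'_Y\cong T'$.
\item[(ii)] We have $p\bmod 8\in S_2$, and $\leg{p}{l}\in S_l$ for all odd primes $l\mid d$.
\end{itemize}
For odd $d$, one can take $S_2=\{1,3,5,7\}$.
\end{theorem}

\begin{theorem}\label{thm:half}
If $R$-supersingular $K3$ primes exist, their natural density is $1/2$.
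\end{theorem}

The proof of Theorems~\ref{thm:periodic} and~\ref{thm:refined} in~\cite{SZ}
uses Nikulin's discriminant forms~\cite{Nikulin}.
It analyzes the gluing of $M_Y$ and $T_Y$ at $p$ and away from $p$,
compares the discriminant forms of $T_Y$ and $T'_Y$,
and rebuilds $\NS(X)$ as an overlattice \cite[Lemma~2.5 and Proposition~2.6]{SZ}.
A shorter treatment of the first step is in~\cite[Proposition~2.1.1]{ShimadaRed}.
Theorem~\ref{thm:half} was read off from a computer calculation covering the $3058$ Dynkin types of rank $20$,
and Shimada and Zhang asked for a geometric proof that avoids this list.

We use the same geometric input as~\cite{SZ}, but we do no gluing.
We extend a basis of $M_Y$ to a basis of $\NS(X)$ and complete the square in the Gram matrix.
The Artin invariant, the divisibility of $T_Y$ and a criterion for the existence of $Y$
can all be read from the remaining $2\times2$ block.
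The criterion is a congruence, and Theorems~\ref{thm:periodic} and~\ref{thm:refined}
follow from the Chinese Remainder Theorem.
One substitution in the same congruence proves Theorem~\ref{thm:half} in a sharper form.
The argument is arithmetic rather than geometric, but it needs no list.

\begin{theorem}\label{thm:legendre}
If $R$-supersingular $K3$ primes exist, they are exactly the odd primes $p$ with $\leg{d}{p}=-1$.
\end{theorem}

In particular there are none when $d$ is a square.
In~\cite[Lemma~2.7]{SZ} this is proved separately, following Dolgachev and Keum~\cite[Lemma~3.2]{DK},
by means of the Jacobian of a genus one fibration.

Conditions like that of Theorem~\ref{thm:legendre} have appeared before.
The closest is Shimada's embedding theorem~\cite[Theorem~1.1]{ShimadaNormal},
which is proved by the local-global theory of lattices.
It concerns lattices with at most $19$ negative squares, and so does not apply to $M_Y$.
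The case $R=A_{20}$ is in Matsumoto~\cite{Matsumoto},
and Ohashi and Sch\"utt~\cite[Theorem~1.1]{OS} found a similar condition for symplectic group actions.
Our two devices are classical.
Bordering a Gram matrix to turn a representation problem into a congruence
goes back to Gauss~\cite[Arts.~278--292]{Gauss}; see also Pall~\cite{Pall}.
The auxiliary prime in Lemma~\ref{lem:change} is borrowed from the usual proof
of the existence of genera of binary forms~\cite[\S3]{Cox}.

Section~\ref{sec:gram} establishes the criterion,
and Section~\ref{sec:primes} deduces the four theorems from it.
The other two sections are not needed for these proofs.
Section~\ref{sec:algorithm} recovers the criterion on which the algorithm of~\cite{SZ} is based,
and Section~\ref{sec:example} treats $A_{20}$ by hand.

\section{The Gram matrices of N\'eron-Severi lattices}\label{sec:gram}
For a lattice $\Lambda$ with dual lattice $\Lambda\dual$, we put $D_\Lambda:=\Lambda\dual/\Lambda$.
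This group is the cokernel of any Gram matrix of $\Lambda$.
A symmetric rational matrix is called \emph{even}
if its entries are integers and its diagonal entries are even.

For a positive integer $m$, let $\FF(m)$ be the set of symmetric integer $2\times 2$ matrices of determinant $-m$.
The map
\[
F=\begin{pmatrix}a&b\\ b&c\end{pmatrix}\;\longmapsto\;
mF^{-1}=\begin{pmatrix}-c&b\\ b&-a\end{pmatrix}
\]
is an involution of $\FF(m)$ that preserves evenness.
We write $T(F)$ for the lattice with Gram matrix $mF^{-1}$.

Given $M\in\OL(R)$, we always denote by $A$ a Gram matrix of $M$, and put $m:=\det A$.
Thus $d=m\,[M:L(R)]^2$.
For $F\in\FF(m)$ and an integer $k$, we consider the following condition.
\begin{quote}
$\Ev(M,F,k)$: there is an integer $20\times2$ matrix $B$ such that
\begin{equation}\label{eq:C}
B\tr A^{-1}B+\frac{k}{m}F\quad\text{is even.}
\end{equation}
\end{quote}
For fixed $k$, it depends only on the isomorphism classes of $M$ and $T(F)$.
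Indeed, if we replace $A$ and $F$ by $Q\tr AQ$ and $P\tr FP$ with $P$ and $Q$ unimodular,
we can replace $B$ by $Q\tr BP$.

The aim of this section is the following criterion.

\begin{theorem}\label{thm:criterion}
Let $p\nmid 2d$ be a prime.
\begin{itemize}
\item[(1)] Let $Y$ be a normal $K3$ surface of type $R$ in characteristic $p$.
Then its minimal resolution is supersingular with Artin invariant $1$,
the lattice $M:=M_Y$ belongs to $\OL(R)$, and the form on $T_Y$ is divisible by $p$.
Moreover $T'_Y\cong T(F)$ for some $F\in\FF(m)$ satisfying $\Ev(M,F,p)$.
\item[(2)] If $M\in\OL(R)$ and $F\in\FF(m)$ satisfy $\Ev(M,F,p)$,
then there is a normal $K3$ surface $Y$ of type $R$ in characteristic $p$
with $M_Y\cong M$ and $T'_Y\cong T(F)$.
\end{itemize}
\end{theorem}

We quote three standard facts.
For (a) see \cite{Artin} and \cite[\S8]{RS}, for (b) see \cite{Ogus} and \cite[\S1]{RS},
and for (c) see \cite[\S3]{RS} and \cite{SD}, or \cite[\S2]{ShimadaNormal}.

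\begin{theorem}\label{thm:known}
The following hold in odd characteristic $p$.
\begin{itemize}
\item[(a)] A $K3$ surface $X$ of Picard number at least $21$ is supersingular:
$\NS(X)$ is even of signature $(1,21)$.
Moreover $D_{\NS(X)}\cong(\Z/p\Z)^{2\sigma}$ for an integer $\sigma\ge1$, the Artin invariant.
\item[(b)] There is a unique supersingular $K3$ surface $X_p$ with $\sigma=1$.
Every even lattice $\Lambda$ of signature $(1,21)$ with $D_\Lambda\cong(\Z/p\Z)^2$ is isomorphic to $\NS(X_p)$.
\item[(c)] If $X$ is a $K3$ surface and $h\in\NS(X)$ has $h^2>0$, then some isometry of $\NS(X)$
takes a positive multiple of $h$ to the class of a linear system without base points.
\end{itemize}
\end{theorem}

The passage between surfaces and sublattices is also well known.
We include the proof, which follows \cite{SZ} and \cite[\S2]{ShimadaNormal}.

\begin{lemma}\label{lem:geometry}
Let $X$ be a supersingular $K3$ surface in odd characteristic.
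If $X$ is the minimal resolution of a normal $K3$ surface $Y$ of type $R$, then $M_Y\in\OL(R)$.
Conversely, if $M\in\OL(R)$ embeds primitively in $\NS(X)$, then there is such a $Y$
with $M_Y\cong M$ and $T_Y\cong M^\perp$.
\end{lemma}

\begin{proof}
Let $X\to Y$ be the minimal resolution of any normal $K3$ surface, and $h$ the pull-back of an ample class.
If $r$ is a root orthogonal to $h$, then $r$ or $-r$ is effective by the Riemann-Roch theorem,
and all its components are contracted. Hence
\begin{equation}\label{eq:roots}
\text{$L_Y$ is spanned by the roots orthogonal to $h$.}
\end{equation}
This gives the first assertion.

Now let $M\subset\NS(X)$ be primitive, so that a root $r$ is orthogonal to $M^\perp$ only if $r\in M$.
The hyperplanes $r^\perp$ are locally finite in the cone $x^2>0$ of $\NS(X)\otimes\R$,
and $M^\perp$ meets this cone.
So we can choose $h\in M^\perp$ with $h^2>0$ that is orthogonal to no root outside $M$.
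By Theorem~\ref{thm:known}(c), after applying an isometry to $M$ and $h$ and taking a multiple of $h$,
we may assume that $|h|$ has no base points.
The Stein factorization of the associated morphism gives a birational morphism $X\to Y$ onto a normal surface,
and $h$ is the pull-back of an ample class.
By~\eqref{eq:roots}, $L_Y$ is the span $L(R)$ of the roots of $M$.
Thus $Y$ has type $R$ and $M_Y=M$.
\end{proof}

We now complete the square.
Let $M\in\OL(R)$, and let $\Lambda$ be a lattice with a basis $e_1,\dots,e_{22}$
whose first twenty vectors form a basis of $M$. Its Gram matrix is
\begin{equation}\label{eq:square}
\Gamma=\begin{pmatrix}A&B\\ B\tr&C\end{pmatrix}
=U\tr\begin{pmatrix}A&0\\0&S\end{pmatrix}U,
\end{equation}
where
\[
S:=C-B\tr A^{-1}B,\qquad U:=\begin{pmatrix}I&A^{-1}B\\0&I\end{pmatrix}.
\]
Since $A$ is negative-definite, we see that
\begin{equation}\label{eq:det}
\det\Gamma=m\det S,\quad\text{and $\Lambda$ has signature $(1,21)$ if and only if $\det S<0$.}
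\end{equation}

\begin{proposition}\label{prop:key}
For a prime $p\nmid m$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Lambda$ has signature $(1,21)$, and $D_\Lambda\cong(\Z/p\Z)^{2\sigma}$ for some $\sigma\ge1$.
\item[(ii)] $S=(p/m)F$ for some $F\in\FF(m)$.
\end{itemize}
If they hold, then $\sigma=1$, and the orthogonal complement $T$ of $M$ in $\Lambda$ has Gram matrix $p\cdot mF^{-1}$.
\end{proposition}

\begin{proof}
The matrices $mU$ and $mS$ are integral, so we can reduce~\eqref{eq:square} modulo $p$.
Both $U$ and $A$ remain invertible, and therefore
\begin{equation}\label{eq:corank}
\dim_{\Z/p\Z}(D_\Lambda/pD_\Lambda)=\corank(\Gamma\bmod p)=\corank(S\bmod p)\le2.
\end{equation}
Under (i), this forces $\sigma=1$ and $S\equiv0\bmod p$.
Then $\det\Gamma=-p^2$, and $F:=(m/p)S$ is an integer matrix of determinant $-m$ by~\eqref{eq:det}.
Under (ii), \eqref{eq:det} shows that the signature is $(1,21)$ and $|D_\Lambda|=p^2$,
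and \eqref{eq:corank} shows that $D_\Lambda$ is not cyclic.
This proves the equivalence.

A vector $(x,y)\in\Z^{20}\times\Z^2$ of $T$ satisfies $Ax+By=0$,
so $\Gamma$ maps it to $(0,Sy)$, which is $0$ modulo $p$.
Hence $T\subset p\Lambda\dual$. We also have $p\Lambda\dual\subset\Lambda$ by (i).
Thus $T$ is the orthogonal complement of $M$ in $p\Lambda\dual$,
and in terms of the dual basis it is spanned by $pe_{21}^*$ and $pe_{22}^*$.
The lower right block of $\Gamma^{-1}$ is $S^{-1}$ by~\eqref{eq:square}.
So these two vectors have Gram matrix $p^2S^{-1}=p\cdot mF^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(1) The exceptional curves and the pull-back of an ample class show that
the minimal resolution $X$ has Picard number at least $21$.
So Theorem~\ref{thm:known}(a) applies, and $M\in\OL(R)$ by Lemma~\ref{lem:geometry}.
Extend a basis of the primitive sublattice $M$ to a basis of $\NS(X)$, and apply Proposition~\ref{prop:key}.
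It gives $\sigma=1$ and $T'_Y\cong T(F)$.
The condition $\Ev(M,F,p)$ holds because the block $C=B\tr A^{-1}B+(p/m)F$ of $\Gamma$ is even.

(2) Let $C$ be the even matrix in~\eqref{eq:C} with $k=p$, and define $\Gamma$ by~\eqref{eq:square}.
It is the Gram matrix of an even lattice $\Lambda$ that contains $M$ primitively, and $S=(p/m)F$.
By Proposition~\ref{prop:key} and Theorem~\ref{thm:known}(b),
we have $\Lambda\cong\NS(X_p)$, and $M^\perp$ has Gram matrix $p\cdot mF^{-1}$.
Lemma~\ref{lem:geometry} provides $Y$.
\end{proof}

\section{Congruences and prime integers}\label{sec:primes}
It remains to see how the condition $\Ev(M,F,p)$ depends on $p$.
We first keep $F$ fixed.

\begin{proof}[Proof of Theorems~\ref{thm:periodic} and~\ref{thm:refined}]
We begin with Theorem~\ref{thm:refined}.
If $\disc(T')\ne-m$, then (i) never holds, by Theorem~\ref{thm:criterion}(1).
In this case we take $S_l=\emptyset$ for one prime $l\mid d$, and let the other sets be full.
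Such an $l$ exists because $R$, having rank $20$, is not a sum of copies of $E_8$.

Otherwise $T'\cong T(F)$ with $F\in\FF(m)$ even,
and (i) is equivalent to $\Ev(M,F,p)$ by Theorem~\ref{thm:criterion}.
This asks for a matrix $B$ such that the integer matrix
\[
B\tr(mA^{-1})B+pF
\]
is $0$ modulo $m$ off the diagonal, and $0$ modulo $2m$ on the diagonal.
By the Chinese Remainder Theorem, these congruences are solvable if and only if,
for each prime $l\mid2d$, they are solvable modulo the $l$-parts of the moduli.
If $B$ is a solution for $p$, then $aB$ is a solution for $a^2p$.
Hence solvability at $l$ depends only on the class of $p$ modulo squares of $l$-adic units,
that is, on $\leg{p}{l}$ for odd $l$ and on $p\bmod8$ for $l=2$.
This defines the sets $S_l$.
If $d$ is odd, then $m$ is odd, and $B=0$ is a solution at $l=2$ because $F$ is even.
Theorem~\ref{thm:refined} is proved.

An odd prime is prime to $d$ if and only if it is prime to $b_R$,
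and condition~(ii) depends only on $p\bmod b_R$.
Taking the union over all pairs $(M,T')$ gives Theorem~\ref{thm:periodic}.
\end{proof}

Next we allow $F$ to vary.
By quadratic reciprocity, the Jacobi symbol $k\mapsto\leg{m}{k}$,
for positive integers $k$ prime to $2m$, is a character modulo $4m$.

\begin{lemma}\label{lem:change}
Suppose that $\Ev(M,F,p)$ holds for a prime $p\nmid2m$.
Let $k$ be a positive integer prime to $2m$ with $\leg{m}{k}=\leg{m}{p}$.
Then $\Ev(M,F',k)$ holds for some $F'\in\FF(m)$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there is a prime $n$ with $np\equiv k\bmod 4m$.
Then $n\nmid 2m$ and $\leg{m}{n}=1$.
As $m=-\det F$, the binary form $F$ has a non-trivial zero modulo $n$.
So $\Z^2$ has a basis $u,v$ with $u\tr Fu\equiv0\bmod n$.
Let $P$ be the matrix with columns $u$ and $nv$.
Then $F':=P\tr FP/n$ is integral, and it lies in $\FF(m)$ because $\det P=\pm n$.
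If $B$ is given by $\Ev(M,F,p)$, then
\[
(BP)\tr A^{-1}(BP)+\frac{k}{m}F'
=P\tr\Bigl(B\tr A^{-1}B+\frac{p}{m}F\Bigr)P+\frac{k-np}{m}F',
\]
and both terms on the right are even.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:half} and~\ref{thm:legendre}]
Let $p$ be an $R$-supersingular $K3$ prime, and take $M$ and $F$ from Theorem~\ref{thm:criterion}(1).
Since $d/m$ is a square, we have $\leg{d}{q}=\leg{m}{q}$ for all primes $q\nmid2d$.

Suppose that $\leg{d}{p}=1$.
Lemma~\ref{lem:change} with $k=1$ then yields an even matrix $\Gamma$ of the form~\eqref{eq:square} with $S=F'/m$.
By~\eqref{eq:det}, it is unimodular of signature $(1,21)$.
This is impossible, because an even unimodular lattice of signature $(s,t)$
has $s\equiv t\bmod8$ \cite[Chapter~V, \S2]{Serre}.
Hence $\leg{d}{p}=-1$.

Now let $q$ be any odd prime with $\leg{d}{q}=-1$.
Lemma~\ref{lem:change} with $k=q$ and Theorem~\ref{thm:criterion}(2)
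show that $q$ is an $R$-supersingular $K3$ prime.
This proves Theorem~\ref{thm:legendre}.

The character $\leg{d}{\cdot}$ modulo $4d$ takes the value $-1$ at $p$,
and so it does on exactly half of $(\Z/4d\Z)^\times$.
Theorem~\ref{thm:half} follows from the prime number theorem for arithmetic progressions.
\end{proof}

\section{Algorithm}\label{sec:algorithm}
For an even lattice $\Lambda$, let $q_\Lambda\colon D_\Lambda\to\Q/2\Z$ be the form induced by $x\mapsto x^2$.
The algorithm of Shimada and Zhang rests on the following statement \cite[Theorem~2.1]{SZ},
which we obtain by reading $B$ as a linear map.

\begin{corollary}\label{cor:forms}
For a prime $p\nmid2d$, the following are equivalent.
\begin{itemize}
\item[(1)] Some normal $K3$ surface in characteristic $p$ has type $R$.
\item[(2)] $X_p$ is the minimal resolution of a normal $K3$ surface of type $R$.
\item[(3)] We have $(D_{T'},p\,q_{T'})\cong(D_M,-q_M)$ for some $M\in\OL(R)$
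and some even lattice $T'$ of signature $(1,1)$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:criterion}(1) shows that (1) and (2) are equivalent.
An isomorphism as in (3) forces $\disc(T')=-m$.
So it suffices to show, for even $T'=T(F)$, that such an isomorphism exists if and only if $\Ev(M,F,p)$ holds.
The Gram matrices of $M\dual$ and $(T')\dual$ are $A^{-1}$ and $F/m$.
Thus $\Ev(M,F,p)$ asks for a homomorphism $\beta\colon(T')\dual\to M\dual$
with $\beta(t)^2+p\,t^2\in2\Z$ for all $t$.
Any isomorphism as in (3) lifts to such a $\beta$.

Conversely, given $\beta$, let $K$ be the kernel of the induced map $(T')\dual\to D_M$.
For $t\in K$ and $t'\in(T')\dual$, we have $p\,(t\cdot t')\equiv-\beta(t)\cdot\beta(t')\equiv0\bmod\Z$.
Hence $pt\in T'$, and so $t\in T'$ because $p\nmid m$.
In $(T')\dual$, the index of $K$ is at most $m$ and that of $T'$ is $m$.
Therefore $K=T'$, and $\beta$ induces the required isomorphism.
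\end{proof}

Condition (3) is a finite test, since $\OL(R)$ is finite
and there are finitely many classes of binary lattices of a given discriminant.
By Theorem~\ref{thm:legendre}, it need only be run for a single odd prime with $\leg{d}{p}=-1$,
and not at all if $d$ is a square.
We have not recomputed the list of types that pass the test; for this we refer to~\cite{SZ}.

\section{Example}\label{sec:example}
Let $R=A_{20}$ and $M=L(R)$, and let $A$ be the negative of the Cartan matrix.
Then $m=d=21$, and the last diagonal entry of $A^{-1}$ is $-20/21$.
The smallest odd prime with $\leg{21}{p}=-1$ is $11$.
Let $B$ have the entry $1$ in position $(20,1)$ and zeros elsewhere. With
\[
F:=\begin{pmatrix}-2&21\\21&-210\end{pmatrix}\in\FF(21),
\quad\text{we get}\quad
B\tr A^{-1}B+\frac{11}{21}F=\begin{pmatrix}-2&11\\11&-110\end{pmatrix},
\]
which is even.
So $11$ is an $A_{20}$-supersingular $K3$ prime, and Theorem~\ref{thm:legendre} gives
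\[
\Sigma_{A_{20}}=\{2,8,10,11,13,19\}\subset(\Z/21\Z)^\times,
\]
in agreement with~\cite{Matsumoto}.
The class of $2$ occurs here, although the prime $2$ is excluded by definition.
This is why Theorem~\ref{thm:periodic} is stated for odd primes, a restriction left implicit in~\cite{SZ}.

As a second check, the type $D_7+A_{11}+2A_1$ has $d=3\cdot8^2$.
The condition $\leg{d}{p}=-1$ means $p\equiv5,7\bmod12$,
and these are the primes found in~\cite[\S5]{SZ}.

\end{document}
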